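\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage[top=1.5in,bottom=1.3in,left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NNN{{\mathcal N}}
\newcommand\OOO{{\mathcal O}}
\newcommand\TTT{{\mathcal T}}
\newcommand{\ud}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[Non-integrable quadratic Poisson structures]{Quadratic Poisson structures without symplectic groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

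\begin{abstract}
We show that Lie's third theorem does not extend from linear to quadratic Poisson structures. We find all pairs $(n,k)$ such that every homogeneous Poisson structure of degree $k$ on $\CC^n$ integrates to a symplectic groupoid. We also decide the integrability of a very general member of each of the Loray--Pereira--Touzet families of Poisson structures on Fano threefolds of Picard number one.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $(M,\,\pi)$ be a real or holomorphic Poisson manifold. A \emph{symplectic realization} of $(M,\,\pi)$ is a surjective Poisson submersion from a symplectic manifold onto $M$. One says that $\pi$ is \emph{integrable} if it has a realization which is the source map of a symplectic groupoid over $M$; the groupoid is not required to be Hausdorff. A linear Poisson structure is the standard bracket on the dual $\mathfrak g^*$ of a Lie algebra. By Lie's third theorem $\mathfrak g$ is the Lie algebra of a Lie group $G$, and the groupoid $T^*G$ integrates $\mathfrak g^*$.

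Non-integrable Poisson structures have been known since the paper of Weinstein \cite{We}, and the obstruction was determined in general by Crainic and Fernandes \cite{CF1}, \cite{CF2}. There are polynomial examples of degree three. For instance, multiply the linear bracket on $\mathfrak{su}(2)^*\,=\,\RR^3$ by $1+r^2$, where $r$ is the distance to the origin. The symplectic area of the sphere of radius $r$ becomes proportional to $r/(1+r^2)$, and the critical point of this function prevents integrability; see \cite{CF2}.

Between these two cases lie the \emph{quadratic} Poisson structures, those for which the brackets of linear functions are quadratic forms. They are the semiclassical limits of graded deformations of the polynomial ring, and they give the Poisson structures on projective spaces. Large classes of them are integrable, for example all the generically symplectic ones, by the theorem of Debord \cite{De}. This leads to two questions. Is every quadratic Poisson structure integrable? Is every holomorphic Poisson structure on a projective space, or on a Fano manifold, integrable? As far as we know, they have not been answered before.

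We answer both questions in the negative. One counterexample is the bracket on $\CC^4$ for which $t$ is a Casimir function and
\begin{equation}\label{example}
\{x,\,y\}\,=\,3(t^2-z^2),\qquad \{y,\,z\}\,=\,ty,\qquad \{z,\,x\}\,=\,tx .
\end{equation}
Throughout we use the criterion of Crainic and Fernandes, so that the problem becomes one about the variation of periods in families of open symplectic surfaces.

In Section \ref{homog} we prove that all homogeneous Poisson structures of degree $k$ on $\CC^n$ are integrable if and only if $n\leq 2$, or $k\leq 1$, or $(n,k)=(3,2)$ (see Theorem \ref{hom-th}). In particular, the dimension in \eqref{example} is the smallest possible. We also obtain non-integrable Poisson structures on $\PP^n$ for all $n\geq 3$, and non-integrable real quadratic structures on $\RR^n$ for all $n\geq 7$. Real quadratic structures are integrable for $n\leq 3$. We do not settle the real dimensions $4$, $5$ and $6$.

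In Section \ref{lef} we consider Poisson threefolds whose leaves are the fibers of a Lefschetz fibration. For these, integrability imposes a purely topological condition: any two vanishing cycles must have intersection number $\pm 2$ (see Theorem \ref{lef-th}).

In Section \ref{fano} we apply these results to Fano threefolds of Picard number one. Their Poisson structures were classified by Cerveau and Lins Neto \cite{CL} for $\PP^3$, and by Loray, Pereira and Touzet \cite{LPT} in general. A very general member of one of these families is integrable exactly when it comes from the action of a two-dimensional group, is a linear pull-back from the plane, or is a Sklyanin structure (see Theorem \ref{fano-th}). Thus the failure of integrability is not confined to special brackets: it occurs on a nonempty Zariski open set of Poisson structures on $\PP^3$.

\section{Homogeneous Poisson structures}\label{homog}

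Let $(M,\,\pi)$ be a connected real or holomorphic Poisson manifold, and let $M^\circ\,\subset\, M$ be the open set on which the rank of $\pi$ is maximal. It is a union of symplectic leaves. We denote by $L_p$ the leaf through $p$, and by $\sigma$ the symplectic form along the leaves.

\begin{defn}
Let $p\,\in\, M^\circ$ and $\gamma\,\in\,\pi_2(L_p,\,p)$. As the sphere is simply connected, $\gamma$ can be moved to a class $\gamma_{p'}\,\in\,\pi_2(L_{p'},\,p')$ for every $p'$ close to $p$. The \emph{period} of $\gamma$ is the germ at $p$ of the function
$$
a_\gamma(p')\,\,=\,\,\int_{\gamma_{p'}}\sigma .
$$
\end{defn}

The period is constant along the leaves and additive in $\gamma$. Integrability is governed by the \emph{monodromy groups} $\NNN_p\,\subset\, T^*_pM$, and we will use the following facts about them.

\begin{theorem}[\cite{CF1}, \cite{CF2}, \cite{LSX}]\label{cf}
\mbox{}
\begin{enumerate}
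\item A real Poisson manifold is integrable if and only if some neighborhood of the zero section of $T^*M$ contains no nonzero element of any $\NNN_p$.

\item If $\pi$ vanishes at $p$, then $\NNN_p\,=\,0$. If $p\,\in\, M^\circ$, then
$$
\NNN_p\,\,=\,\,\{\ud a_\gamma(p)\ \mid\ \gamma\,\in\,\pi_2(L_p,\,p)\}.
$$

\item A holomorphic Poisson structure $\pi$ is integrable if and only if the real Poisson structure $\Re\pi$ is integrable.
\end{enumerate}
\end{theorem}

In the holomorphic case, $\Re\pi$ has the same leaves as $\pi$, and its symplectic form is a fixed nonzero real multiple of $\Re\sigma$. So, up to this factor, $\NNN_p$ consists of the covectors $\Re\ud a_\gamma(p)$. The periods computed below are holomorphic functions, and we identify a holomorphic covector with its real part. Theorem \ref{cf} will be applied in the following form.

\begin{lemma}\label{tests}
\mbox{}
\begin{enumerate}
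\item If $\pi$ has rank at most two everywhere and all its periods are constant, then $\pi$ is integrable.

\item If some period $a_\gamma$ is a nonconstant germ at $p$ with $\ud a_\gamma(p)\,=\,0$, then $\pi$ is not integrable.

\item Let $\pi$ be holomorphic, and let $q\,\in\,\CC^*$ be a number which is not a root of unity. If $\NNN_p$ contains $q^j\xi$ for some covector $\xi\,\neq\,0$ and all $j\,\in\,\ZZ$, then $\pi$ is not integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) all the monodromy groups vanish. In case (2) there are points $p'\to p$ at which the elements $\ud a_\gamma(p')\,\in\,\NNN_{p'}$ are nonzero, and these elements tend to zero. In case (3) the covectors $q^j\xi$ are distinct, and they are bounded either for $j\geq 0$ or for $j\leq 0$. Hence the group $\NNN_p$ is not discrete.
\end{proof}

Many of our leaves will be conic bundles, and their periods can be written down explicitly. Let $r(s,c)$ be holomorphic for $s\,\in\,\CC$ and $c$ in a disc, with $r(\cdot,c)\,\not\equiv\,0$ for all $c$, and let $g(s)$ be an entire function without zeros. Let $\Sigma_c$ be the smooth locus of the surface $xy\,=\,r(s,c)$ in $\CC^3$. It is connected and carries the symplectic form
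\begin{equation}\label{form}
\sigma\,\,=\,\,g(s)\,\frac{\ud x}{x}\wedge \ud s .
\end{equation}
Take two simple zeros $s_1(c),\,s_2(c)$ of $r(\cdot,c)$, and join them by an arc $\ell$ which avoids the other zeros. The points of $\Sigma_c$ with $s\,\in\,\ell$ and $|x|\,=\,|y|$ form a sphere. It is fibered in circles over the interior of $\ell$, and integrating first over these circles we find that its period is
\begin{equation}\label{period}
\pm\, 2\pi i\int_{s_1(c)}^{s_2(c)}g(s)\,\ud s .
\end{equation}
Since $\Sigma_c$ is connected, all these spheres define homotopy classes based at one point. The signs of symplectic forms and of periods play no role in what follows.

A Poisson structure on a vector space is \emph{homogeneous of degree} $k$ if the brackets of linear functions are forms of degree $k$.

\begin{theorem}\label{hom-th}
The following statements hold:
\begin{enumerate}
\item Every quadratic Poisson structure on $\CC^n$ or $\RR^n$, with $n\leq 3$, is integrable.

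\item There are non-integrable quadratic Poisson structures on $\CC^n$ for every $n\geq 4$, and on $\RR^n$ for every $n\geq 7$.

\item All holomorphic Poisson structures on $\PP^n$ are integrable if and only if $n\leq 2$.

\item All homogeneous Poisson structures of degree $k$ on $\CC^n$ are integrable if and only if $n\leq 2$, or $k\leq 1$, or $(n,k)\,=\,(3,2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1).}\, On a manifold of dimension at most two every leaf is a point or is open, so all periods are constant. By Lemma \ref{tests}(1), every Poisson structure in these dimensions is integrable.

Now let $\pi\,\neq\,0$ be quadratic in dimension three, and let $e$ be the Euler vector field. Homotheties preserve $\pi$. A homothety close to the identity therefore moves a sphere in a leaf to a nearby sphere with the same symplectic area, so $e(a_\gamma)\,=\,0$ for every period. If $e\wedge\pi\,\not\equiv\,0$, then $e$ is transverse to the leaves on a dense open set. On this set $\ud a_\gamma\,=\,0$, and hence $a_\gamma$ is constant.

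Suppose that $e\wedge\pi\,\equiv\,0$, so that $e$ is tangent to every two-dimensional leaf $L$. We claim that $\pi_2(L)\,=\,0$. In the real case $L$ is a surface with a nowhere vanishing vector field, so it is neither $S^2$ nor $\RR\PP^2$. In the complex case $L$ is the tautological $\CC^*$-bundle over a Riemann surface $C$ immersed in $\PP^2$, and
$$
\pi_2(L)\,\,=\,\,\ker\big(\pi_2(C)\,\longrightarrow\,\pi_1(\CC^*)\big).
$$
If $\pi_2(C)\,\neq\,0$, then $C\,\simeq\,\PP^1$, and the above map is injective because the bundle has nonzero degree. This proves the claim. In both cases Lemma \ref{tests}(1) applies.

\textbf{(2).}\, For each fixed $t$, the formulas \eqref{example} give the Jacobian bracket of the function
$$
f\,\,=\,\,txy-z^3+3t^2z,
$$
that is, $\{x,\,y\}\,=\,\partial f/\partial z$ and its cyclic permutations. So \eqref{example} is a Poisson structure of rank at most two, with Casimir functions $t$ and $f$. For $t\,\neq\,0$ put $s\,=\,z/t$ and $c\,=\,f/t^3$. The leaves with $(t,c)$ close to $(1,0)$ are the surfaces
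$$
xy\,\,=\,\,t^2(s^3-3s+c),\qquad \sigma\,=\,\pm\frac{\ud x}{x}\wedge \ud s .
$$
Let $s_\pm(c)$ be the roots of $s^3-3s+c$ with $s_\pm(0)\,=\,\pm\sqrt3$. Implicit differentiation gives
$$
s_\pm'(0)\,=\,-\frac16,\qquad s''_\pm(0)\,=\,\mp\frac{\sqrt3}{36}.
$$
By \eqref{period}, there is a sphere with period
\begin{equation}\label{crit}
a\,\,=\,\,2\pi i\,\big(s_+(c)-s_-(c)\big)\,\,=\,\,2\pi i\,\Big(2\sqrt3-\frac{\sqrt3}{36}\,c^2+O(c^3)\Big).
\end{equation}
This function is nonconstant, and its differential vanishes where $c\,=\,0$. By Lemma \ref{tests}(2), the structure \eqref{example} is not integrable.

To get a real example, restrict $t$ to real values and take, for each $t$, the real part of the bivector \eqref{example} on $\CC^3$. The result is a quadratic Poisson structure on $\CC^3\times\RR\,=\,\RR^7$. The surfaces above are leaves of maximal dimension, and a nonzero multiple of $\Re a$ is a period. Since $c$ still ranges over a complex disc, $\Re a$ is nonconstant, and it is critical where $c\,=\,0$. So Lemma \ref{tests}(2) applies again.

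Adding Casimir coordinates changes neither the degree nor the periods. This gives the examples in all higher dimensions.

\textbf{(3).}\, The case $n\leq 2$ was treated in (1). For $n\geq 3$, the quadratic structure on $\CC^{n+1}$ constructed in (2) is invariant under homotheties, so it descends to $\PP^n$. As $t$ is a Casimir function, the affine chart $t\,\neq\,0$ is Poisson isomorphic to the hyperplane $t\,=\,1$. Thus \eqref{crit} is a period on $\PP^n$ as well.

\textbf{(4).}\, Constant and linear Poisson structures are integrable. In view of (1) and (2), it remains to find a non-integrable structure of each degree $k\geq 3$ on $\CC^3$. Fix a real irrational number $\kappa$, and set
$$
\{x,\,y\}\,=\,z^{k-2}\big((\kappa-2)z^2-\kappa xy\big),\qquad
\{y,\,z\}\,=\,z^{k-1}y,\qquad \{z,\,x\}\,=\,z^{k-1}x .
$$
Locally on the set $z\,\neq\,0$, this is $z^{k-1+\kappa}$ times the Jacobian bracket of the function $c\,=\,(xy-z^2)z^{-\kappa}$. A multiple of a Poisson bivector of rank two by a function is again Poisson, so the Jacobi identity holds. On the covering $z\,=\,e^s$ the leaves are the surfaces $\Sigma_c$, with
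$$
r(s,c)\,=\,e^{2s}+ce^{\kappa s},\qquad g(s)\,=\,\pm e^{(2-k)s}.
$$
For $c$ close to $-1$ the zeros of $r$ are simple, and they are given by
$$
s_j(c)\,\,=\,\,\frac{\log(-c)+2\pi i j}{2-\kappa},\qquad j\,\in\,\ZZ .
$$
Put $\beta\,=\,(2-k)/(2-\kappa)$ and $q\,=\,e^{2\pi i\beta}$. By \eqref{period}, the sphere joining $s_j$ to $s_{j+1}$ has period
$$
\pm\frac{2\pi i}{2-k}\,(q-1)\,q^j\,(-c)^\beta .
$$
The number $\beta$ is irrational, so $q$ is not a root of unity, and Lemma \ref{tests}(3) completes the proof.
\end{proof}

\begin{remark}
A symplectic realization is \emph{complete} if the pull-back of every function with a complete Hamiltonian flow again has a complete Hamiltonian flow. Proper realizations have this property. By \cite{CF2}, a Poisson manifold with a complete symplectic realization is integrable. Hence the non-integrable structures of this paper admit no complete, and in particular no proper, symplectic realization, even in the $C^\infty$ category.
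\end{remark}

\section{Lefschetz fibrations by symplectic surfaces}\label{lef}

Let $M$ be a complex threefold with a holomorphic volume form $\Omega$, and let $f\,:\,M\,\longrightarrow\,\CC$ be a holomorphic function. The formula
$$
\{g,\,h\}\,\Omega\,\,=\,\,\ud f\wedge\ud g\wedge\ud h
$$
defines a Poisson structure $\pi_f$, which vanishes exactly at the critical points of $f$. On the smooth part of a fiber $M_c\,=\,f^{-1}(c)$, its symplectic form is $\sigma\,=\,\pm\,\Omega/\ud f$.

\begin{defn}
We say that $f$ is a \emph{Lefschetz fibration} if the following conditions hold:
\begin{enumerate}
\item $f$ has connected fibers and finitely many critical points, all of them nondegenerate, with distinct critical values;

\item every $c\,\in\,\CC$ has a neighborhood over which $f$ is a trivial $C^\infty$ fibration, once a Milnor ball is removed around the critical point of $M_c$, if there is one.
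\end{enumerate}
\end{defn}

Fix a regular value $b$. A path of regular values leading from $b$ to a critical value determines, up to sign, a vanishing cycle $\delta\,\in\, H_2(M_b,\,\ZZ)$. It is represented by a sphere, and $\delta\cdot\delta\,=\,-2$.

For any $\gamma\,\in\, H_2(M_b,\,\ZZ)$, the integral $a_\gamma(c)$ of $\sigma$ over the parallel transport of $\gamma$ is a multivalued holomorphic function of the regular value $c$. Call $\gamma$ \emph{spherical} if it lies in the image of $\pi_2(M_b)$. Spherical classes form a subgroup, they remain spherical under parallel transport, and for them $a_\gamma\circ f$ is a period in the sense of Section \ref{homog}.

Let us recall the behavior of $a_\delta$ near the corresponding critical value, which we may take to be $0$. In Morse coordinates we have $f\,=\,z_1^2+z_2^2+z_3^2$ and $\Omega\,=\,\psi(z)\,\ud z_1\wedge\ud z_2\wedge\ud z_3$, with $\psi(0)\,\neq\,0$. The cycle $\delta$ is represented by $\sqrt c\cdot S^2$, where $S^2\,\subset\,\RR^3$ is the unit sphere. Therefore
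\begin{equation}\label{sqrt}
a_\delta(c)\,\,=\,\,\pm\frac{\sqrt c}{2}\int_{S^2}\psi(\sqrt c\,\theta)\,\ud\theta,
\qquad\text{so}\qquad a_\delta'(c)\,\,=\,\,\frac{h(c)}{\sqrt c},
\end{equation}
where $h$ is holomorphic at $0$ and $h(0)\,\neq\,0$. Here we have used that the odd part of $\psi$ integrates to zero. In particular, $a_\delta$ is not constant.

\begin{theorem}\label{lef-th}
Let $f$ be a Lefschetz fibration such that $\pi_f$ is integrable, and let $\delta\,\in\, H_2(M_b,\,\ZZ)$ be a vanishing cycle. Then the following statements hold:
\begin{enumerate}
\item Every spherical class $\gamma$ with $\gamma\cdot\delta\,=\,0$ has a constant period.

\item Every vanishing cycle $\delta'\,\in\, H_2(M_b,\,\ZZ)$ satisfies $\delta\cdot\delta'\,=\,\pm2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1).}\, Transport $\gamma$ along the path defining $\delta$ to a fiber $M_c$ near the critical fiber $M_0$, and let $B$ be the Milnor ball. The Milnor fiber $M_c\cap B$ is a disc bundle over the sphere $\delta$. So we have the exact sequence
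$$
H_2(M_c\setminus B)\,\longrightarrow\, H_2(M_c)\,\longrightarrow\, H_2(M_c,\,M_c\setminus B)\,\simeq\,\ZZ,
$$
in which the second map is the intersection with $\delta$. Thus $\gamma$ is represented by a cycle lying outside $B$. There the fibration is trivial over a full disc around $0$, and consequently $a_\gamma$ extends holomorphically across $0$. Write $c\,=\,\tau^2$. By \eqref{sqrt}, the ratio
$$
\rho(\tau)\,\,=\,\,\frac{a'_\gamma}{a'_\delta}\,\,=\,\,\tau\,\frac{a_\gamma'(\tau^2)}{h(\tau^2)}
$$
is holomorphic near $\tau\,=\,0$ and vanishes at this point.

Assume that $a_\gamma$ is not constant. Then $\rho$ is not constant, so it is an open map. For every large integer $m$ there is therefore a small $\tau_m\,\neq\,0$ with $\rho(\tau_m)\,=\,1/m$. The class $m\gamma-\delta$ is spherical, and the derivative of its period is $(m\rho-1)\,a_\delta'$. This derivative vanishes at the regular value $\tau_m^2$, but not identically. By Lemma \ref{tests}(2), this contradicts the integrability of $\pi_f$.

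\textbf{(2).}\, Put $l\,=\,\delta\cdot\delta'$, and consider the spherical classes
$$
\gamma\,=\,2\delta'+l\delta,\qquad \gamma'\,=\,2\delta+l\delta' .
$$
We have $\gamma\cdot\delta\,=\,\gamma'\cdot\delta'\,=\,0$. By (1), applied to $\delta$ and to $\delta'$, both classes have constant periods. The same is then true of $2\gamma'-l\gamma\,=\,(4-l^2)\,\delta$. As $a_\delta$ is not constant, we conclude that $l^2\,=\,4$.
\end{proof}

\section{Poisson structures on Fano threefolds}\label{fano}

Let $X$ be a smooth Fano threefold of Picard number one, and let $H$ be the ample generator of its Picard group. Under the isomorphism $\bigwedge^2\TTT_X\,\simeq\,\Omega^1_X(-K_X)$, a Poisson structure corresponds to a twisted $1$-form $\omega$ with $\omega\wedge\ud\omega\,=\,0$. The Poisson structures whose zero locus has codimension at least two thus correspond, up to scalars, to the codimension one foliations with trivial canonical bundle. The irreducible components of the space of these foliations were determined in \cite{CL} and \cite{LPT}. Their general members are of the following types, where $Q^3$ denotes the smooth quadric threefold.

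\begin{enumerate}
\item[(a)] $\pi\,=\,v_1\wedge v_2$, where the vector fields $v_1,\,v_2$ span a two-dimensional Lie algebra. This covers the component $\mathrm{Log}(1,1,1,1)$ on $\PP^3$, and the components $\mathrm{Aff}$ on $\PP^3$, on $Q^3$, on the quintic del Pezzo threefold and on the Mukai--Umemura threefold.

\item[(b)] $X\,=\,\PP^3$, and $\omega$ is the pull-back of a foliation of degree two on $\PP^2$ under a linear projection.

\item[(c)] $X\,=\,\PP^3$ and $\omega\,=\,Q_1\ud Q_0-Q_0\ud Q_1$ for two quadratic forms $Q_0,\,Q_1$. These are the Sklyanin structures.

\item[(d)] $-K_X\,=\,(m+1)H$ with $m\,\in\,\{1,2,3\}$, and $\omega\,=\,G\,\ud F-mF\,\ud G$, where $F\,\in\, H^0(X,\,mH)$ and $G\,\in\, H^0(X,\,H)$. Here $X$ is $\PP^3$, or $Q^3$, or a del Pezzo threefold of degree $H^3\,\leq\,5$.

\item[(e)] $\omega$ is one of the logarithmic forms
\begin{align*}
&uwQ\,\Big(\frac{\ud Q}{Q}-\kappa\,\frac{\ud u}{u}-(2-\kappa)\,\frac{\ud w}{w}\Big)\quad\text{on }\PP^3,\\
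&uvw\,\Big(\frac{\ud v}{v}-\kappa\,\frac{\ud u}{u}-(1-\kappa)\,\frac{\ud w}{w}\Big)\quad\text{on }Q^3,
\end{align*}
where $u,\,v,\,w$ are linear forms, $Q$ is a quadratic form and $\kappa\,\in\,\CC$.
\end{enumerate}

\begin{theorem}\label{fano-th}
With the above notation, the following statements hold:
\begin{enumerate}
\item The Poisson structures of types {\rm (a)} and {\rm (b)} are integrable.

\item A general Poisson structure of type {\rm (c)} is integrable.

\item A general Poisson structure of type {\rm (d)} is not integrable. When $X$ is a del Pezzo threefold of degree one, we assume here that $X$ is general too.

\item A Poisson structure of type {\rm (e)} is not integrable if the linear and quadratic forms defining it are general and $\kappa\,\notin\,\QQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1).}\, In type (a), a two-dimensional leaf is the quotient of a simply connected two-dimensional complex Lie group by a discrete subgroup. Such a group is contractible. In type (b), a two-dimensional leaf is the total space of a line bundle over a leaf $C$ of the foliation on $\PP^2$. The curve $C$ is not compact, because a compact leaf has a flat normal bundle, and no curve in $\PP^2$ has self-intersection zero. So in both types the leaves have trivial $\pi_2$, and Lemma \ref{tests}(1) applies.

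\textbf{(2).}\, The pencil $\{S_\lambda\}$ spanned by $Q_0$ and $Q_1$ has a smooth base curve $E$ and four singular members, which are cones. Let $f\,=\,Q_0/Q_1\,:\,\PP^3\setminus E\,\longrightarrow\,\PP^1$. The Poisson structure vanishes on $E$ and at the four vertices, and the other leaves are the smooth loci of the fibers of $f$.

Let $S_\lambda$ be smooth. The form $\sigma$ has a simple pole along $E$. Its residue is, up to sign, the double residue of $\Omega_0/(Q_0Q_1)$, where $\Omega_0$ is the generator of $H^0(\PP^3,\,K_{\PP^3}(4))$ used to identify $\pi$ with $\omega$. In particular it does not depend on $\lambda$. The kernel of the map
$$
H_2(S_\lambda\setminus E,\,\ZZ)\,\longrightarrow\, H_2(S_\lambda,\,\ZZ)
$$
is generated by the tubes over the cycles on $E$, so its elements have constant periods. The image of this map is $E^\perp$, which is generated by the difference of the two rulings. Any vanishing cycle $\delta$ maps to a generator, since $\delta\cdot\delta\,=\,-2$.

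It follows that $\eta\,=\,\ud a_\delta$ is well defined up to sign away from the four critical values, and that the differential of every period is an integral multiple of $f^*\eta$. By \eqref{sqrt}, the quadratic differential $\eta^2$ on $\PP^1$ has simple poles at the four critical values. It is holomorphic elsewhere, and so it has no zeros.

Fix Hermitian metrics on $\PP^3$ and $\PP^1$. We claim that $|f^*\eta|$ has a positive lower bound on the union of the smooth fibers of $f$. The norm $|\eta|$ has such a bound. The norm $|\ud f|$ tends to infinity along $E$ and vanishes only at the vertices. Near a vertex we can write $f\,=\,z_1^2+z_2^2+z_3^2$ in local coordinates, and then \eqref{sqrt} gives
$$
|f^*\eta|\,\,\geq\,\, C\,\frac{|z|}{|f|^{1/2}}\,\,\geq\,\, C
$$
for a constant $C\,>\,0$. The claim now follows by compactness.

Finally, let $p\,\notin\, E$ be a smooth point of one of the cones. The differential of a period is bounded near $p$, while $f^*\eta$ is not, so $\NNN_p\,=\,0$. Hence the condition in Theorem \ref{cf}(1) is satisfied.

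\textbf{(3).}\, Let $S_\infty\,=\,\{G=0\}$, $M\,=\,X\setminus S_\infty$ and $f\,=\,F/G^m$. On $M$ we have $\pi\,=\,\pi_f$, for a volume form with a pole of order $m+1$ along $S_\infty$. For general $F$ and $G$, the surface $S_\infty$ is smooth and $E\,=\,\{F=G=0\}$ is a smooth complete intersection curve. The fibers of $f$ are
$$
M_c\,=\,S_c\setminus E,\qquad\text{where}\qquad S_c\,=\,\{F\,=\,cG^m\}.
$$
By adjunction, a smooth $S_c$ is a del Pezzo surface of degree $mH^3\,\leq\,5$, and $E$ is an anticanonical curve on it.

We first check that $f$ is a Lefschetz fibration. The family $\{S_c\}_{c\in\CC}$ is proper, and it is smooth along $E\times\CC$, so the local triviality follows from Ehresmann's theorem. It remains to see that each singular fiber has a single ordinary node. If $H$ is very ample, it embeds $M$ as a closed subvariety of an affine space, and we can add a general linear function to $f$. This makes the critical points nondegenerate, with distinct values. Two cases remain, both with $m\,=\,1$. If $H^3\,=\,2$, then $X$ is a double cover of $\PP^3$, and our pencil is the inverse image of a Lefschetz pencil of planes for the branch quartic. If $H^3\,=\,1$, then $X$ is given by a Weierstrass equation over $\PP^2$, and the surfaces $S_c$ lie over the lines of a general pencil. For general $X$ the discriminant curve is reduced and has only ordinary cusps. The singular surfaces lie over the tangent lines to this curve, and each of these lines is simply tangent at one smooth point. So in both cases each singular member has one ordinary node.

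Next, Poincar\'e--Lefschetz duality gives $H_2(M,\,\QQ)\,\simeq\, H^4(X,\,S_\infty;\,\QQ)$. This group vanishes. Indeed, $S_\infty$ is a rational surface, so $H^3(S_\infty,\,\QQ)\,=\,0$, and $H^4(X,\,\QQ)\,=\,\QQ H^2$ injects into $H^4(S_\infty,\,\QQ)$. Up to homotopy, $M$ is obtained from a smooth fiber $M_b$ by attaching $3$-cells along vanishing cycles. Therefore the vanishing cycles span $H_2(M_b,\,\QQ)$.

The image of $H_2(M_b,\,\QQ)$ in $H_2(S_b,\,\QQ)$ is $E^\perp$, a negative definite space of dimension $9-mH^3\,\geq\,4$. So there are two vanishing cycles $\delta,\,\delta'$ with linearly independent images. The Cauchy--Schwarz inequality gives $(\delta\cdot\delta')^2\,<\,4$, and Theorem \ref{lef-th}(2) shows that $\pi_f$ is not integrable. A symplectic groupoid over $X$ would restrict to one over the open subset $M$, so $\pi$ is not integrable either.

\textbf{(4).}\, For general data we can complete squares and choose the remaining coordinates $x,\,y$ so that $Q\,=\,xy-P(u,w)$ in the case of $\PP^3$, and $Q^3\,=\,\{xy\,=\,P(u,v,w)\}$ in the case of the quadric. Here $P$ is a general quadratic form. We work in the chart $w\,=\,1$, and in the first case we put $v\,=\,Q$. In both cases the chart, the form $\omega$ and the volume form trivializing $K_X$ then take the shape
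$$
\{xy\,=\,\varphi(u,v)\},\qquad \omega\,=\,u\,\ud v-\kappa v\,\ud u,\qquad
\Omega\,=\,\pm\frac{\ud x}{x}\wedge\ud u\wedge\ud v,
$$
with $\varphi\,=\,P(u,1)+v$ or $\varphi\,=\,P(u,v,1)$ respectively. As $P$ is general, there is $u_0\,\neq\,0$ such that $\varphi(u_0,0)\,=\,0$ and both partial derivatives $\varphi_u,\,\varphi_v$ are nonzero at $(u_0,0)$.

Pass to the covering of the set $u\,\neq\,0$ given by $u\,=\,e^s$, $v\,=\,ce^{\kappa s}$. There we have
$$
\omega\,=\,e^{(1+\kappa)s}\,\ud c,\qquad \ud u\wedge\ud v\,=\,e^{(1+\kappa)s}\,\ud s\wedge\ud c .
$$
So the leaves on the covering are the surfaces $\Sigma_c$ of Section \ref{homog}, with $r(s,c)\,=\,\varphi(e^s,\,ce^{\kappa s})$, and their symplectic form is \eqref{form} with $g\,=\,\pm1$. For every $j\,\in\,\ZZ$, the function $r(\cdot,0)$ has a simple zero at $\log u_0+2\pi ij$. It extends to a holomorphic germ $s_j(c)$ of zeros of $r(\cdot,c)$, and
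$$
s_j'(0)\,\,=\,\,-\frac{\varphi_v(u_0,0)}{u_0\,\varphi_u(u_0,0)}\;e^{\kappa s_j(0)}\,\,=\,\,s_0'(0)\,q^j,
\qquad\text{where}\quad q\,=\,e^{2\pi i\kappa}.
$$
Note that $s_0'(0)\,\neq\,0$. Choose a base point on $\Sigma_0$, let $p\,\in\, X$ be its image, and project to $X$ the spheres joining $s_j$ to $s_{j+1}$. By \eqref{period}, the group $\NNN_p$ contains all the covectors
$$
2\pi i\,s_0'(0)\,(q-1)\,q^j\,\ud c,\qquad j\,\in\,\ZZ .
$$
Since $\kappa\,\notin\,\QQ$, the number $q$ is not a root of unity, and Lemma \ref{tests}(3) completes the proof of the theorem.
\end{proof}

\begin{remark}
The structures of type (d) are dense in an irreducible component of the space of Poisson structures on $X$. So by Theorem \ref{fano-th}(3), the non-integrable Poisson structures on $\PP^3$ contain a nonempty Zariski open set, and a general one of type (d) cannot be approximated by integrable ones. On a smooth cubic threefold, (d) is the only type in the above list. We have not classified the special members of the families (c), (d) and (e).
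\end{remark}

\end{document}
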